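# A Kiefer–Wolfowitz theorem for multivariate log-concave densities

Claude

*Autonomous unpublished manuscript*

**Abstract:** Kiefer and Wolfowitz [*Z. Wahrsch. Verw. Gebiete* **34** (1976) 73–85] proved that the maximum likelihood estimator of a strictly concave distribution function lies within $o(n^{-1/2})$ of the empirical distribution function. Balabdaoui and Wellner [*IMS Lecture Notes Monogr. Ser.* **55** (2007) 1–31] found an analogue for convex densities. We prove a theorem of this kind in several dimensions, for the log-concave maximum likelihood estimator of a smooth, strongly log-concave density. In the plane, the fitted and the empirical probabilities differ by $o_p(n^{-1/2})$ uniformly over all convex sets. In dimension three the two distribution functions differ by $o_p(n^{-1/2})$. This holds in every coordinate system if the density is Gaussian or elliptical, and after a random rotation of the axes in general. Both dimensions are sharp: the statement for convex sets fails for $d\ge3$, and the statement for distribution functions fails for $d\ge4$. The proof uses neither a Marshall lemma nor interpolation. It compares the estimators of two samples that have been moved in opposite directions by a measure-preserving flow.

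## 1. Introduction: The univariate case

Let $X_1,\dots,X_n$ be a sample from a density $f$ that obeys a shape constraint, and let $\widehat f_n$ be the maximum likelihood estimator (MLE) under that constraint. Its distribution function $\widehat F_n$ competes with the empirical distribution function $\mathbb F_n$, which ignores the constraint. For decreasing densities the two are interchangeable to first order.

**Theorem 1.1** (Kiefer and Wolfowitz [15]). *Let $f$ be supported by $[0,a]$ and continuously differentiable there, with $f$ and $-f'$ bounded away from zero. Then*
$$\sup_t|\widehat F_n(t)-\mathbb F_n(t)|=O((n^{-1}\log n)^{2/3})\qquad\text{almost surely.}$$

The rate is $o(n^{-1/2})$, so $\widehat F_n$ inherits the limit law and the efficiency of $\mathbb F_n$. Durot and Lopuhaä [11] extended the theorem to a wide class of monotone models. Balabdaoui and Wellner [2] obtained the rate $(n^{-1}\log n)^{3/5}$ for the least squares estimator of a convex density, using the Marshall lemma of Dümbgen, Rufibach and Wellner [9]. For the log-concave MLE on the line, Dümbgen and Rufibach [8] proved $o_p(n^{-1/2})$ equivalence on compact intervals. Kim, Guntuboyina and Samworth [16] gave a version of Marshall's inequality for that estimator.

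These arguments depend on the order of the real line. In the interview [3], Wellner names a Kiefer–Wolfowitz theorem for the log-concave MLE on $\mathbb R^d$ as a missing result. Global rates for this estimator are available (Kim and Samworth [17]; Feng, Guntuboyina, Kim and Samworth [12]; Kur, Dagan and Rakhlin [18]), but they are far slower than $n^{-1/2}$. To our knowledge, even $\sqrt n$-consistency of $\widehat F_n$ has not been established for any $d\ge2$.

A new idea is needed for the following reason. For $d\le 3$ the estimator works on the spatial scale $h=n^{-1/(d+4)}$ and has errors of order $h^2$. It preserves mass on larger scales, but along the boundary of a set it may misplace a mass of order $h^3$. On the line $h^3=n^{-3/5}$, the rate of [2]. In the plane $h^3=n^{-1/2}$, and in space it is larger still. We must therefore show that the errors along the boundary cancel.

## 2. The multivariate case

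Now let $X_1,\dots,X_n$ be i.i.d. from a law $P$ on $\mathbb R^d$ with density $f=e^{-V}$, and let $\mathbb P_n$ be the empirical measure. The log-concave MLE $\widehat f_n=e^{\widehat\varphi_n}$ maximizes $\mathbb P_n\varphi-\int e^\varphi$ over upper semicontinuous concave $\varphi$. The function $\widehat\varphi_n$ is continuous on the convex hull $C_n$ of the data and equals $-\infty$ elsewhere (Cule, Samworth and Stewart [7]).

Write $\widehat P_n$ for the fitted law, and set
$$\mu_n=\mathbb P_n-\widehat P_n,\qquad \widehat u=\log(\widehat f_n/f)=\widehat\varphi_n+V .$$
Differentiating the criterion along $\widehat\varphi_n-tq$ and $(1+t)\widehat\varphi_n$ gives the known relations (see [10])
$$\mu_n(q)\ge0\ \text{ for continuous convex } q \text{ on } C_n,\qquad \mu_n(\widehat\varphi_n)=0. \tag{1}$$

For an invertible matrix $T$ put $\Delta_n(T)=\sup_{t\in\mathbb R^d}|\mu_n\{x:Tx\le t\}|$, where the inequality is coordinatewise. Thus $\Delta_n(I)=\sup_t|\widehat F_n(t)-\mathbb F_n(t)|$. We assume throughout:

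R1. $V\in C^4(\mathbb R^d)$, and $D^2V\ge c_0I$ for some $c_0>0$.

R2. The derivatives of $V$ of orders two, three and four are bounded.

Every nondegenerate Gaussian density satisfies R1–R2.

**Theorem 2.1.** *(i) If $d=2$, then*
$$\sup_{A\text{ convex}}|\widehat P_n(A)-\mathbb P_n(A)|=O_p(n^{-0.51}).$$

*(ii) If $d=3$, $T$ is invertible and $dR$ is the uniform law on the orthogonal group, then*
$$\int\Delta_n(TR)\,dR=O_p(n^{-0.51}).$$

*(iii) If $d=3$ and $f$ is elliptically symmetric, then $\sup_t|\widehat F_n(t)-\mathbb F_n(t)|=O_p(n^{-0.51})$.*

In cases (i) and (iii), $\sqrt n(\widehat F_n-F)$ therefore converges weakly to the same Gaussian process as $\sqrt n(\mathbb F_n-F)$. The tilts $fe^{tg}$, $g\in C_c^\infty$, are log-concave for small $t$, so the model has a full tangent space. Hence $\widehat F_n$, like $\mathbb F_n$, is asymptotically efficient.

The next theorem shows that neither dimension can be raised. Let $\Sigma_n$ and $\widehat\Sigma_n$ be the covariance matrices of $\mathbb P_n$ and $\widehat P_n$.

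**Theorem 2.2.** *(i) If $d\ge3$, there is $c>0$ such that $\sup_{A\text{ convex}}|\mu_n(A)|\ge cn^{-2/(d+1)}$ with probability tending to one.*

*(ii) Let $r_n=(n^{-1}\log n)^{1/2}$ if $d=4$, and $r_n=n^{-2/d}$ if $d\ge5$. For each $\epsilon>0$ there is $c>0$ such that, for large $n$ and with probability at least $1-\epsilon$,*
$$\operatorname{tr}(\Sigma_n-\widehat\Sigma_n)\ge cr_n,\qquad \inf_{R\text{ orthogonal}}\Delta_n(R)\ge \frac{cr_n}{\sqrt{\log n}} .$$

So for Gaussian data and $d\ge2$, we have $\sqrt n\,\Delta_n(I)\to_p0$ *if and only if* $d\le3$. For $d\ge5$, $\widehat F_n$ is not even $\sqrt n$-consistent. That $\Sigma_n-\widehat\Sigma_n$ is nonnegative definite is well known; see Chen and Samworth [5].

Theorem 2.2 is proved in Section 5. Until then $d\in\{2,3\}$. We use the following published bounds for $H_n^2=\int(\widehat f_n^{1/2}-f^{1/2})^2$.

- For $d=2$, $EH_n^2=O(n^{-2/3}\log n)$, by [17].
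- For $d=3$ and a $\beta$-Hölder log-concave density with $1<\beta\le2$, $EH_n^2=O(n^{-(\beta+3)/(\beta+7)})$ up to a power of $\log n$, by [12]. Under R1–R2 we may take $\beta=2$.

In both cases
$$H_n^2\le n^{-0.55}\quad\text{with probability tending to one.} \tag{2}$$

The proof is local. Take a smooth partition of unity $\sum_z\chi_z=1$, $z\in\frac12\mathbb Z^d$, made of translates of one nonnegative function supported in the unit ball. Call $z$ a *window* if $f(z)\ge n^{-0.53}$. Windows satisfy $|z|\le C\sqrt{\log n}$, so there are $n^{o(1)}$ of them. For a given window, write $\chi=\chi_z$, let $B_r$ be the open ball of radius $r$ about $z$, and put
$$\theta=f(z),\quad N=n\theta,\quad h=n^{1/1000}N^{-1/(d+4)},\quad \nu=h^{(d+4)/2}\ge N^{-1/2},\quad \ell=h^{4/5}.$$

We write $a\preceq a'$ if, for every $\gamma>0$, $a\le n^\gamma a'$ in all windows once $n$ is large. For random $a$ this is required to hold with probability tending to one. By Markov's inequality, $Ea\preceq a'$ implies $a\preceq a'$ when $a\ge0$.

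On $B_{10}$, the functions $f/\theta$ and $\theta/f$ and their first two derivatives are $\preceq1$. Inequalities between Hessians are meant in the sense of distributions, and $K$ is a constant with $D^2V\le(K-1)I$.

We also need an auxiliary estimator. Let $\mathcal K$ be the set of functions $u$ such that $u-V$ is concave and upper semicontinuous, and $|u|\le h^2$ on $B_7$. Let $u^*$ maximize
$$J(u)=\mathbb P_nu-Pe^u+1$$
over $\mathcal K$; see Lemma 3.1. Let the $\sigma$-field $\mathcal G$ record which observations fall in $B_4$, and the values of all the others. Define
$$m=E(e^{u^*}-1\mid\mathcal G),\qquad b=\frac{\chi fm}{\theta},\qquad S(\psi)=\frac1\theta P\big(\chi\psi(e^{u^*}-1)\big)-\int b\psi .$$
Thus $b$ is a local bias and $S$ is the fluctuation about it. Below, $\widehat b$ is the Fourier transform of $b$.

**Main steps, proof of Theorem 2.1:**

**A.** With probability tending to one, the following holds in every window. We have $|\widehat u|\le h^2$ on $B_7$, so that $u^*=\widehat u$ there. Moreover, for all $g\in C^2$ supported in $B_1$,
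$$|\mu_n(g)|\le C\theta h^4\int\sup_{|y-x|\le h}|D^2g(y)|\,dx .$$

**B.** The bias is smooth: $\int|\widehat b(\xi)|^2\min(1,\ell^2|\xi|^2)\,d\xi\preceq\ell^2h^4$.

**C.** Let $|\psi|\le4$, $\int\psi^2\le C\ell$ and $\tau\ge1$. Suppose that $B_4$ contains at most $2nP(B_4)$ observations. Then, with probability at least $1-2e^{-\tau}$ given $\mathcal G$,
$$|S(\psi)|\le n^{o(1)}\big(\nu h^{0.1}+\nu h^{0.4}\sqrt\tau+h^{3.7}\sqrt\tau+\nu h^{2.7}\tau\big).$$
The factor $n^{o(1)}$ is deterministic and does not depend on $\psi$, $\tau$ or the window.

Steps B and C supply the cancellation and are proved in Section 3. Step A is preparatory and is proved in Section 4.

*Proof of Theorem 2.1 assuming A–C.* Let $\chi_\infty$ be the sum of the $\chi_z$ over those $z$ that are not windows. By R1–R2, $P\chi_\infty\le n^{-0.53+o(1)}$. Also $\widehat P_n\chi_\infty\le2P\chi_\infty+2H_n^2$. By (2) and Markov's inequality, this part of the partition contributes $O_p(n^{-0.52})$.

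Fix a window. For $d=2$, let $\mathcal A$ consist of the convex subsets of $B_2$. For $d=3$, let $\mathcal A_R$ consist of the parallelepipeds
$$\{x:-\|T\|\mathbf 1\le TR(x-z)\le t\},\qquad t\in[-\|T\|,\|T\|]^3,$$
and let $\mathcal A=\bigcup_R\mathcal A_R$. Every relevant set that meets $B_1$ agrees there with a member of $\mathcal A$.

The $\epsilon$-entropy of $\mathcal A$ in the Hausdorff metric is at most $C\epsilon^{-1/2}$ for $d=2$ ([19], Lemma 2.7.8), and at most $C\log(2/\epsilon)$ for $d=3$. The $\epsilon$-neighborhood of the boundary of any member has volume at most $C\epsilon$.

Let $\rho$ be a fixed smooth, even probability density supported in the unit ball, rescaled to radius $\ell$. Put
$$\kappa=2\rho-\rho*\rho,\qquad \psi_A=1_A-\kappa*1_A=(\delta_0-\rho)*(\delta_0-\rho)*1_A .$$
Then $|\psi_A|\le4$, and $\psi_A$ vanishes farther than $2\ell$ from $\partial A$. On the event of step A,
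$$\theta^{-1}\mu_n(\chi1_A)=D_n(A)-S(\psi_A)+E_n(A), \tag{3}$$
where
$$D_n(A)=\theta^{-1}(\mathbb P_n-P)(\chi\psi_A),\qquad E_n(A)=\theta^{-1}\mu_n\big(\chi\cdot(\kappa*1_A)\big)-\int b\psi_A .$$
We show that each term is $\preceq\nu h^{0.1}$.

*The term $D_n$.* The function $\chi\psi_A$ is a difference of two averages of functions $\chi(1_{A+y}-1_{A+y'})$ with $|y|\le\ell$ and $|y-y'|\le\ell$. Let $\bar f=\sup_{B_1}f$. These functions have $L_2(P)$ norm at most $C(\bar f\ell)^{1/2}$. Their bracketing entropy at radius $\epsilon\bar f^{1/2}$ is at most $C/\epsilon$. The bracketing maximal inequality ([19], Lemma 3.4.2) gives
$$E\sup_A|D_n(A)|\preceq N^{-1/2}\ell^{1/4}+N^{-1}\ell^{-1/2}\le2\nu h^{0.2}.$$

*The term $S$.* Take a Hausdorff net in $\mathcal A$, of mesh $h^{1.2}$ if $d=2$ and of mesh $h^2$ if $d=3$. Since $|S(\psi)|\preceq h^2\int|\psi|$, passing to the net costs $\preceq h^{3.2}$ and $\preceq h^4$ respectively.

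The condition in C holds in all windows with probability tending to one. Apply C and a union bound over the net, with $\tau=h^{-0.6}\log n$ if $d=2$ and $\tau=\log^2n$ if $d=3$. As $\nu=h^3$ and $\nu=h^{3.5}$ in the two cases, we get $\sup_A|S(\psi_A)|\preceq\nu h^{0.1}$.

*The term $E_n$ for $d=2$.* We have $|1-\widehat\rho(\xi)|\le C\min(1,\ell^2|\xi|^2)$, so B gives
$$\|b-\rho*b\|_2\preceq\ell h^2 . \tag{4}$$
The Hessian of $\chi\cdot(\kappa*1_A)$ is $O(\ell^{-2})$ within $2\ell$ of $\partial A$, and $O(1)$ elsewhere. Hence A and (4) give, uniformly in $A$,
$$|E_n(A)|\le Ch^4/\ell+\|b-\rho*b\|_2\,\|1_A-\rho*1_A\|_2\preceq h^4/\ell+\ell^{3/2}h^2=2h^{3.2}.$$

*The term $E_n$ for $d=3$.* Here $E_n(A)=\int_A\lambda$, where
$$\lambda=\theta^{-1}\kappa*(\chi\mu_n)-(\delta_0-\rho)*(b-\rho*b).$$
For $A\in\mathcal A_R$ we have $|\widehat{1_A}(\xi)|\le Ck(T^{-\top}R\xi)$, with $k(y)=\prod_j(1+|y_j|)^{-1}$.

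The function $k$ changes by a bounded factor under dilations with ratio in $[1,2]$. So the average of $k(T^{-\top}R\xi)$ over $R$ is comparable to an average over a spherical shell, and is at most $C(1+|\xi|)^{-3}\log^3(2+|\xi|)$. By Parseval's identity and the Cauchy–Schwarz inequality, for each $s\in(1,3/2)$,
$$\int\sup_{A\in\mathcal A_R}|E_n(A)|\,dR\le C_s\|\lambda\|_{H^{-s}} ,$$
where $H^{-s}$ is the usual Sobolev space.

By (4), the second part of $\lambda$ has norm $\preceq\ell^{s+1}h^2$. For the first part, let $\phi\in H^s$ and $g=\chi\cdot(\kappa*\phi)$. Then $\|D^jg\|_2\le C\ell^{s-j}\|\phi\|_{H^s}$ for $j=2,3,4$. Sobolev's inequality on balls of radius $\ell\ge h$ yields
$$\int\sup_{|y-x|\le h}|D^2g(y)|\,dx\le C\sum_{j=2}^4\ell^{j-2}\|D^jg\|_2\le C\ell^{s-2}\|\phi\|_{H^s}.$$
By A and duality, the first part of $\lambda$ has norm at most $Ch^4\ell^{s-2}$. Letting $s\uparrow3/2$, we obtain
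$$\int\sup_{A\in\mathcal A_R}|E_n(A)|\,dR\preceq h^4\ell^{-1/2}+\ell^{5/2}h^2\le 2h^{3.6}=2\nu h^{0.1}.$$

By (3), each window contributes $\preceq\theta\nu h^{0.1}\le Cn^{-1/2-1/70+0.0036}$. Summing over the windows proves (i) and (ii).

For (iii), affine equivariance of the MLE reduces the claim to a bound on $\Delta_n(T)$ for spherically symmetric $f$. In that case the law of $\Delta_n(TR)$ does not depend on $R$. Hence, for $y,L>0$,
$$\Pr(\Delta_n(T)>Ly)=E\int 1\{\Delta_n(TR)>Ly\}\,dR\le\Pr\Big(\int\Delta_n(TR)\,dR>y\Big)+\frac1L ,$$
and (iii) follows from (ii). □

Several questions remain open.

- We have not proved (iii) for non-elliptical $f$ in a prescribed coordinate system. Step B does not rule out a bias concentrated near a plane parallel to the axes.
- The exponent $0.51$ is not optimized. We conjecture that $\Delta_n(I)$ has order $n^{-(d+5)/(2d+8)}$ up to logarithms for $d\le3$. For $d=1$ this is the exponent $3/5$ of [2].
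- Our bounds hold in probability. An almost sure version would require a tail bound in (2).
- Is $\widehat F_n$ $\sqrt n$-consistent when $d=4$?

## 3. Smoothness of the bias and concentration

In this section $\|\cdot\|$ is the norm of $L_2(P)$ restricted to $B_7$. For $\psi$ as in C and $0\le t\le1/8$, let
$$J_t(u)=J(u)-tP\big(\chi\psi(e^u-1)\big),\qquad \Lambda_t=\sup_{\mathcal K}J_t,\qquad \Lambda=\Lambda_0 .$$

**Lemma 3.1.** *The supremum $\Lambda_t$ is attained at some $u_t$, which is unique on $B_7$, and*
$$J_t(u)\le\Lambda_t-c\|u-u_t\|^2,\qquad u\in\mathcal K. \tag{5}$$
*The same holds if one term $n^{-1}u(X_i)$ is deleted from $J_t$. Moreover $\Lambda\ge0$ and $E\Lambda\preceq1$.*

*Proof.* The function $0$ lies in $\mathcal K$, and $J_t(0)=0$. Concavity and the bound on $B_7$ give $(u-V)(x)\le C(1+|x-z|)\log n$ for $u\in\mathcal K$. This proves the assertions on $\Lambda$.

It also shows that, along a maximizing sequence, the values at the data are bounded below. A subsequence of the concave functions $u-V$ hypo-converges, and converges locally uniformly on $B_7$. By Fatou's lemma the limit is a maximizer. Finally,
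$$J_t\Big(\frac{u+v}2\Big)-\frac{J_t(u)+J_t(v)}2=\frac12P\Big((1+t\chi\psi)(e^{u/2}-e^{v/2})^2\Big)\ge c\|u-v\|^2, \tag{6}$$
which gives uniqueness and (5). □

Fix $j\le d$. Let $\zeta$ be a smooth divergence-free vector field with compact support in $B_4$ and equal to $e_j$ on $B_3$. For example, take $\zeta=(\partial_kg)e_j-(\partial_jg)e_k$, where $k\ne j$ and $g$ is $x_k-z_k$ times a cutoff. Let $\Phi_s$ be the flow of $\theta\zeta/f$. It preserves $P$, maps $B_4$ onto itself and fixes all other points. Put $s_0=\ell\sup_{B_3}f/\theta$, so that $s_0\preceq\ell$.

In the next lemma the first-order costs of two opposite deformations cancel. This device is borrowed from proofs of Mermin–Wagner theorems; see Fröhlich and Pfister [14].

**Lemma 3.2.** *Uniformly in $|s|\le s_0$, $E\|m\circ\Phi_{2s}-m\|^2\preceq\theta\ell^2h^4$.*

*Proof.* Let $u^s$ and $\Lambda^s$ be the maximizer and the maximum of $J$ for the sample $(\Phi_s(X_i))_{i\le n}$. Given $\mathcal G$, this sample has the same law as the original one. Put $v^s=u^s\circ\Phi_s$. Since $\Phi_s$ preserves $P$,
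$$J(v^s)=\Lambda^s,\qquad E\Lambda^s=E\Lambda,\qquad E(e^{v^s}-1\mid\mathcal G)=m\circ\Phi_s, \tag{7}$$
where $J$ refers to the original sample. Let $\bar v=(v^s+v^{-s})/2$. By (6) and (7),
$$cE\|v^s-v^{-s}\|^2\le E\big(J(\bar v)-\Lambda\big). \tag{8}$$

We show that $\bar v$ nearly belongs to $\mathcal K$. Clearly $|\bar v|\le h^2$ on $B_7$. By Lemma 4.1(a), $|\nabla u^s|\le Ch$ on $B_6$. Also $D^2u^s\le D^2V$ and $|D^2\Phi_s|\preceq|s|$. The chain rule, applied after mollifying $u^s$, gives
$$D^2v^s\le A_s+n^{o(1)}|s|h\,1_{B_4}I,\qquad A_s=D\Phi_s^\top\,(D^2V\circ\Phi_s)\,D\Phi_s .$$
Here $A_0=D^2V$, and $A_s=A_0$ outside $B_4$. By R2, $|\partial_s^2A_s|\preceq1$. The terms linear in $s$ cancel in $A_s+A_{-s}$. Since $h\le\ell$, it follows that
$$D^2\bar v\le D^2V+\delta1_{B_4}I\qquad\text{for a deterministic }\delta\preceq\ell^2 .$$

Take $\omega$ and $\eta=\omega+n^{-10}$ as in Lemma 4.1(b), with $w=1$ and a cutoff that equals one on $B_4$ and is supported in $B_5$. Put $\epsilon=2\delta/c_0$ and $\tilde v=(1-\epsilon\eta)\bar v$. By that lemma and R1, for large $n$,
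$$D^2\tilde v\le D^2V+\big(\delta1_{B_4}-\tfrac12c_0\epsilon\eta\big)I\le D^2V .$$
Outside $B_5$, $\tilde v$ is a constant multiple of $(u^s+u^{-s})/2$, with a factor in $(0,1)$. Thus $\tilde v-V$ is locally concave on its convex domain, and $\tilde v\in\mathcal K$.

Write $\tilde v=(1-\epsilon n^{-10})v'$, where $v'=(1-\epsilon'\omega)\bar v$ and $\epsilon'\le2\epsilon$. As $J$ is concave and $J(0)=0$,
$$(1-\epsilon n^{-10})J(v')\le J(\tilde v)\le\Lambda ,$$
so that $J(v')\le\Lambda+n^{-10}\Lambda$. Concavity also gives
$$J(\bar v)-J(v')\le\epsilon'\big\{\mathbb P_n(\omega\bar v)-P(e^{v'}\omega\bar v)\big\}\le\epsilon'(\mathbb P_n-P)(\omega\bar v),$$
because $v'$ and $\bar v$ have the same sign.

By (12) below, $E|(\mathbb P_n-P)(\omega\bar v)|\preceq\theta h^{2-d/2}N^{-1/2}\le\theta h^4$. So the right side of (8) is $\preceq\theta\ell^2h^4$. By (7) and Jensen's inequality, the same bound holds for $E\|m\circ\Phi_s-m\circ\Phi_{-s}\|^2$. Composing with $\Phi_s$ completes the proof. □

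*Proof of B.* For $x\in B_2$ and $|r|\le\ell$ we have $x+re_j=\Phi_s(x)$, with
$$s=\theta^{-1}\int_0^rf(x+r'e_j)\,dr' .$$
Here $|s|\le s_0$ and $dr/ds\preceq1$. Lemma 3.2 therefore gives
$$E\,\frac1\ell\int_{-\ell}^\ell\int_{B_2}|m(x+re_j)-m(x)|^2\,dx\,dr\preceq\ell^2h^4 .$$
Now $|m|\le2h^2$, and $\chi f/\theta$ has Lipschitz constant $\preceq1$. So the same bound holds for $b$, with the integral taken over $\mathbb R^d$. Sum over $j$, and apply Plancherel's theorem together with
$$\sum_j\frac1\ell\int_{-\ell}^\ell|e^{ir\xi_j}-1|^2\,dr\ge c\min(1,\ell^2|\xi|^2).\qquad □$$

For step C we approximate the functional of interest by a difference quotient of $\Lambda_t$. This is a standard way to obtain concentration in disordered systems.

*Proof of C.* We work conditionally on $\mathcal G$. The observations in $B_4$ are i.i.d. variables $Y_1,\dots,Y_M$ with law $Q=P(\cdot\mid B_4)$, and $M\preceq N$. All bounds written with $\preceq$ in this proof are deterministic.

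Take $t=\nu h^{-0.7}$. Put $Z=\Lambda_t-\Lambda_0$ and $S_0=P(\chi\psi(e^{u_0}-1))$. By (5),
$$0\le Z+tS_0\le Ct\|\chi\psi\|\,\|u_t-u_0\|-c\|u_t-u_0\|^2 .$$
Hence
$$\|u_t-u_0\|^2\preceq t^2\theta\ell,\qquad |Z+tS_0|\preceq t^2\theta\ell. \tag{9}$$

Let a superscript $i$ indicate that $n^{-1}u(Y_i)$ has been deleted from the criterion. The bounds (9) also hold for that problem. For $r\in\{0,t\}$, optimality gives
$$u_r^i(Y_i)\le n(\Lambda_r-\Lambda_r^i)\le u_r(Y_i).$$
Thus $\Gamma_{r,i}=u_r(Y_i)-u_r^i(Y_i)$ lies in $[0,2h^2]$. By (5), $\|u_r-u_r^i\|^2\le Ch^2/n$. Furthermore,
$$n|Z-Z^i|\le2h^2,\qquad n|Z-Z^i|\le|u_t^i-u_0^i|(Y_i)+\Gamma_{t,i}+\Gamma_{0,i}. \tag{10}$$

Let $E_i$ denote expectation given $\mathcal G,Y_1,\dots,Y_i$, and let $d_i=E_iZ-E_{i-1}Z$. Since $Z^i$ does not depend on $Y_i$, (9) and (10) give $|d_i|\le4h^2/n$ and
$$n^2E_{i-1}d_i^2\le n^2E_{i-1}(Z-Z^i)^2\preceq t^2\ell+h^2E_{i-1}(\Gamma_{t,i}+\Gamma_{0,i}).$$

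To bound the last term, let $\mathbb Q_k$ be the empirical measure of $Y_i,\dots,Y_M$, where $k=M-i+1$. The function $u_r$ is symmetric in these observations, so $E_{i-1}u_r(Y_i)=E_{i-1}\mathbb Q_ku_r$. The function $u_r^i$ does not depend on $Y_i$, so $E_{i-1}u_r^i(Y_i)=E_{i-1}Qu_r^i$. By (12),
$$E_{i-1}\Gamma_{r,i}=E_{i-1}\big\{(\mathbb Q_k-Q)u_r+Q(u_r-u_r^i)\big\}\preceq h^{2-d/2}k^{-1/2}+hN^{-1/2}.$$
The sum of these bounds over $i$ is $\preceq N(h^{2-d/2}+h)\nu\le2Nh^4$. We conclude that
$$\sum_iE_{i-1}d_i^2\preceq\theta^2\nu^2(t^2\ell+h^6),\qquad |d_i|\le4\theta h^2\nu^2 .$$

We now use Freedman's inequality [13]. It states that a martingale with increments bounded by $a$ and total conditional variance at most $v$ exceeds $\sqrt{2v\tau}+a\tau$ in absolute value with probability at most $2e^{-\tau}$. Since $\theta S(\psi)=S_0-E_0S_0$, (9) shows that outside an event of this probability
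$$|S(\psi)|\preceq t\ell+\nu\sqrt{\ell\tau}+\nu h^3\sqrt\tau/t+h^2\nu^2\tau/t .$$
Substituting the values of $t$ and $\ell$ gives C. □

## 4. Appendix 1: technical lemmas

**Lemma 4.1.** *(a) If $D^2v\le KI$ and $|v|\le a^2$ on $B(y,r+a)$, then $v$ is Lipschitz on $B(y,r)$ with constant $(2+K)a$.*

*(b) Let $\beta$ be a smooth cutoff with $0\le\beta\le1$, $|\nabla\beta|\le C/w$ and $|D^2\beta|\le C/w^2$. Put $p=\lceil\log n\rceil$, $\omega=\beta^p$ and $\eta=\omega+n^{-10}$. Suppose that $|v|\le a^2$ and $|\nabla v|\le Ca$ near the support of $\beta$, where $a\le w/\log^2n$. Then*
$$|D^2(\eta v)-\eta D^2v|\le C\eta/\log n .$$

*Proof.* For (a), use $v(x+y')\le v(x)+\nabla v(x)\cdot y'+K|y'|^2/2$ at a point of differentiability. Take $y'$ of length $a$, opposite to $\nabla v(x)$.

For (b), treating the cases $\beta\ge e^{-11}$ and $\beta<e^{-11}$ separately shows that $\beta^{p-2}\le e^{22}\eta$. Hence $|\nabla\eta|\le Cp\eta/w$ and $|D^2\eta|\le Cp^2\eta/w^2$. Now apply the product rule. □

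**Lemma 4.2.** *Let $d\le3$, and let $\mathbb Q_k$ be the empirical measure of $k$ independent draws from a law $Q$. Let $|\omega|\le1$ vanish outside $B(y,w)$, and put $q=Q(B(y,w))$. Let $W$ be the supremum of $|(\mathbb Q_k-Q)(\omega v)|$ over all $v$ with $|v|\le w^2$ and $D^2v\le KI$ on $B(y,2w)$. Then, for $\tau\ge1$,*
$$EW\le Cw^2\sqrt{q/k},\qquad \Pr\Big(W>Cw^2\big(\sqrt{q\tau/k}+\tau/k\big)\Big)\le e^{-\tau}. \tag{11}$$

*Proof.* On the unit ball, the functions $K|x|^2/2-w^{-2}v(y+wx)$ are convex, uniformly bounded and uniformly Lipschitz. By Bronshtein's theorem ([19], Corollary 2.7.10), their $\epsilon$-entropy in the uniform norm is at most $C\epsilon^{-d/2}$. The entropy integral converges because $d\le3$.

Symmetrization and Dudley's bound give $EW\le Cw^2k^{-1/2}E\,\mathbb Q_k(B(y,w))^{1/2}$, which implies the first claim. The second follows from Talagrand's inequality in the form of Bousquet [4]. □

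Split $B_5$ into $O(h^{-d})$ pieces of diameter at most $h$, and apply (11) and the Cauchy–Schwarz inequality. For $|\omega|\le1$ vanishing outside $B_5$, this gives
$$E\sup\big\{|(\mathbb Q_k-Q)(\omega v)|:\ |v|\le h^2,\ D^2v\le KI\text{ on }B_7\big\}\le Ch^{2-d/2}\sqrt{Q(B_6)/k}. \tag{12}$$

Local perturbations were used to obtain uniform rates for $d=1$ in [8]; see also [20] for least squares estimators. The proof below is a weighted energy estimate of Caccioppoli type.

*Proof of A.* We start from a crude bound. By (2), $\int_{B_{10}}(e^{\widehat u/2}-1)^2\preceq n^{-0.02}$. With $a=n^{-1/500}$, the set $B_{10}\cap\{|\widehat u|>a^2\}$ therefore has volume $\preceq a^6=o(a^d)$. So for each $x\in B_9$ there is $y$ with $|y|\le a$ such that $|\widehat u|\le a^2$ at $x-y$, $x+y$ and $x+2y$. Concavity of $\widehat u-K|\cdot|^2/2$, used on two triples of points, gives
$$|\widehat u|\le Ca^2\quad\text{on }B_9. \tag{13}$$

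Consider the scales $w=2^jh\le1/100$, $j\ge0$, and the points $y\in(w/10)\mathbb Z^d\cap B_9$. For each pair $(w,y)$ take $\omega_y$ and $\eta_y$ as in Lemma 4.1(b), with a cutoff that equals one on $B(y,w/2)$ and is supported in $B(y,w)$.

There are polynomially many pairs, and $Nw^{d+4}\ge n^{0.006}$. Apply (11) with $\tau=\log^2n$. With probability tending to one, the corresponding suprema all satisfy
$$W\le n^{o(1)}\theta w^{d+4}n^{-0.003}. \tag{14}$$
With probability tending to one we also have, by (1),
$$\mu_n(\widehat u)=\mu_n(V)\le\mathbb P_nV-\min V\le n .$$
We work on these events.

Suppose that, for some $r\le9$,
$$|\widehat u|\le w^2/\log^4n\quad\text{on }B_r, \tag{15}$$
and let $y\in B_{r-2w}$ be a grid point. Define $q_y=\eta_y\widehat u-2\widehat\varphi_n$ on $C_n$. By Lemma 4.1, R1 and $\eta_y\le2$,
$$D^2q_y\ge\eta_yD^2V+(2-\eta_y)(-D^2\widehat\varphi_n)-\frac{C\eta_y}{\log n}I\ge\frac{c_0}2\eta_yI. \tag{16}$$
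So $q_y$ is convex, and (1) gives $\mu_n(\eta_y\widehat u)=\mu_n(q_y)\ge0$. Expanding $\mu_n(\eta_y\widehat u)$, we find
$$\mu_n(q_y)+P\big(\omega_y\widehat u(e^{\widehat u}-1)\big)=(\mathbb P_n-P)(\omega_y\widehat u)+n^{-10}\mu_n(\widehat u). \tag{17}$$
Both terms on the left are nonnegative. By (14), each is at most $n^{o(1)}\theta w^{d+4}n^{-0.003}$. In particular,
$$\int_{B(y,w/2)}\widehat u^2\le n^{o(1)}w^{d+4}n^{-0.003}.$$

On this ball $\widehat u$ is Lipschitz with constant $w$. If $|\widehat u|=\epsilon w^2$ at a point of $B(y,w/4)$, the integral is therefore at least $c\epsilon^{d+2}w^{d+4}$. Hence $\epsilon\le n^{-0.0006+o(1)}$. For large $n$, (15) then holds with $(w,r)$ replaced by $(w/2,r-3w)$.

By (13), the bound (15) holds at the largest scale with $r=9$. By induction it holds with $w=h$ and $r=8$, which proves the first assertion of A.

At the scale $w=h$, (17) also gives $\mu_n(q_y)\le\theta h^{d+4}$ for grid points $y\in B_2$. Given $g$, let $c_y=\sup_{B(y,h/2)}|D^2g|$. By (16), both functions $(2/c_0)\sum_yc_yq_y\pm g$ are convex. By (1),
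$$|\mu_n(g)|\le\frac2{c_0}\,\theta h^4\sum_yc_yh^d ,$$
and the last sum is at most $C\int\sup_{|y-x|\le h}|D^2g(y)|\,dx$. □

## 5. Appendix 2: failure in higher dimensions

We use the fact that $\widehat f_n\to f$ uniformly on compact sets, almost surely, in every dimension (Cule and Samworth [6]). Part (i) is the classical argument with spherical caps. The multiscale construction in part (ii) follows the lower bound of Ajtai, Komlós and Tusnády [1] for optimal matching.

*Proof of Theorem 2.2(i).* The unit ball contains $k\ge cn^{(d-1)/(d+1)}$ disjoint caps of volume $1/n$. Each cap is free of observations with probability bounded away from zero, and these events are negatively correlated. So a fixed fraction of the caps is empty, with probability tending to one.

Removing the empty caps from the ball leaves a convex set. This does not change its $\mathbb P_n$-measure, but lowers its $\widehat P_n$-measure by at least $ck/n$. One of the two convex sets therefore has $|\mu_n|\ge cn^{-2/(d+1)}$. □

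*Proof of Theorem 2.2(ii).* If $d=4$, use all dyadic scales $w\in[n^{-1/4},n^{-1/6}]$ and put $a=n^{-1/2}$. If $d\ge5$, use the single dyadic scale $w\in[n^{-1/d},2n^{-1/d})$ and put $a=n^{-2/d}$. Let $k$ be the number of scales and $\bar w$ the largest one. Then $r_n\asymp a\sqrt k$ and $\bar w^4=o(a)$.

Fix a nonzero function $\phi=\partial_1^2\phi_0$ with $\phi_0\in C_c^\infty((0,1)^d)$. For a dyadic cube $Q\subset[0,1]^d$ with lower corner $x_Q$ and side $w$ among our scales, let
$$\phi_Q(x)=w^2\phi((x-x_Q)/w),\qquad Z_Q=(\mathbb P_n-P)\phi_Q .$$
We have $EZ_Q^2\asymp a^2|Q|^2$. Since $n|Q|\ge1$, also $EZ_Q^4\le C(EZ_Q^2)^2$. Thus $E|Z_Q|\ge ca|Q|$.

Changing one observation changes $\sum_Q|Z_Q|$ by at most $C\bar w^2/n$. By the Efron–Stein inequality, this sum has variance $o(a^2)$. With Markov's inequality we obtain, for large $n$ and with probability at least $1-\epsilon/2$,
$$\sum_Q|Z_Q|\ge cka,\qquad \sum_QZ_Q^2/|Q|\le C_\epsilon ka^2. \tag{18}$$

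With probability tending to one, the concave function $\widehat\varphi_n$ is bounded by a constant on a fixed neighborhood of $[0,1]^d$. Then $\partial_1^2(\widehat f_n-f)$ is a measure of bounded total variation on the cube. Two integrations by parts give
$$\sum_Q|(\widehat P_n-P)\phi_Q|\le C\bar w^4=o(a). \tag{19}$$

We build $g=\sum_Q\sigma_Q\phi_Q$ from the coarse scales to the fine ones. Let $L$ be a large constant, and let $g'$ be the sum over the scales coarser than that of $Q$. Put $\sigma_Q=\operatorname{sign}Z_Q$ if $|D^2g'|\le L\sqrt k$ on $Q$. Otherwise put $\sigma_Q=0$ and call $Q$ *omitted*. By construction, $|D^2g|\le L\sqrt k+C$.

Each $D^2\phi_Q$ is bounded, has mean zero and is Lipschitz with constant $C/w$. So the Hessians of the parts of $g$ at scales $w'<w$ have $L_2$ inner product at most $Cw'/w$, whatever the signs. Hence $\int|D^2g'|^2\le Ck$. Also, $D^2g'$ oscillates by at most $C$ on $Q$.

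By Chebyshev's inequality, the omitted cubes of any one scale have total volume at most $C/L^2$. By (18) and the Cauchy–Schwarz inequality,
$$\sum_{Q\text{ omitted}}|Z_Q|\le C'_\epsilon ka/L .$$
Choose $L$ large. Then (18) and (19) give $\mu_n(g)\ge cka/2$. After dividing by $L\sqrt k+C$, we have a function $g$ supported in $[0,1]^d$ with $|D^2g|\le1$ and $\mu_n(g)\ge c'r_n$.

If $q$ is convex and $D^2q\ge I$ on $[0,1]^d$, then $q-g$ is convex. By (1), $\mu_n(q)\ge c'r_n$. The choice $q=|x|^2/2$ gives the bound on the trace, because $\mathbb P_n$ and $\widehat P_n$ have the same mean by (1).

Finally, for orthogonal $R$ take $q(x)=\sum_jq_1((Rx)_j)$, where $q_1'(t)=\max(-\sqrt d,\min(t,\sqrt d))$. By R1, with probability tending to one both measures are carried by a ball of radius $C\sqrt{\log n}$. Integrating by parts in each marginal gives
$$c'r_n\le\mu_n(q)\le C\sqrt{\log n}\,\Delta_n(R),$$
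simultaneously for all $R$. □
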